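\documentclass[12pt]{amsart}
\calclayout
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\lep}{|\log\ve|}
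\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Optimal $\ve$-level estimates for Ginzburg-Landau]{Optimal $\ve$-level estimates for the Ginzburg-Landau functional in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every Ginzburg-Landau configuration and every length $r\in(\ve,1]$, we construct a quantized polyhedral cycle $\nu$ such that twice the free energy is at least $\log(r/\ve)-C$ times the sum of the mass of $\nu$ and of $1/r$ times its flat distance to the vorticity. The result holds in any bounded Lipschitz domain of $\R^N$, $N\geq3$, with no bound on the energy, and it is optimal up to the value of $C$. It contains Rom\'an's three-dimensional estimates and, for $r=1$, has a bounded error in place of his error of order $\log\lep$. As an application, we bound the first critical field in 3D from below up to $O(1)$, with no nondegeneracy assumption.
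\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem and earlier work}
Let $\Omega\subset\R^N$, $N\geq3$, be a bounded Lipschitz domain. By a \emph{configuration} we mean a pair $(u,A)\in H^1(\Omega,\C)\times H^1(\Omega,\R^N)$ with finite free energy
$$
F_\ve(u,A)=\frac12\int_\Omega|\nabla_Au|^2+\frac1{2\ve^2}(1-|u|^2)^2+|dA|^2 .
$$
In this formula
\begin{itemize}
\item $u$ is the order parameter of a superconductor and $\ve>0$ is the size of its vortex cores;
\item $A$ is the magnetic potential, seen as a $1$-form, so that $|dA|=|\curl A|$ if $N=3$;
\item $\nabla_A=\nabla-iA$.
\end{itemize}
The vortices are detected by the vorticity
$$
\mu(u,A)=dj(u,A)+dA,\qquad j(u,A)=(iu,du-iAu),
$$
an integrable $2$-form which acts on $(N-2)$-forms by $\langle\mu,\phi\rangle=\int_\Omega\mu\wedge\phi$. The problem is to approximate $\mu(u,A)$, for a fixed $\ve$, by a quantized object of codimension two whose size is controlled by the energy with the sharp constant.

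In the plane this is achieved by the ball construction of Jerrard \cite{Jer} and Sandier \cite{San1}, together with the Jacobian estimate \cite{JS}; see \cite[Chapters 4 and 6]{SS}. One may stop the growth of the balls at a radius $r$ of one's choice. A vortex then accounts for an energy $\pi(\log\frac r\ve-C)$, and it is located with accuracy $r$.

For $N\geq3$, lower bounds with an error $o(\lep)$ were proved in \cite{Riv,LR,San2,JS,ABO,BJOS}. The first quantitative result is due to Rom\'an \cite[Theorem 1.1]{Rom1}. If $N=3$, $\partial\Omega$ is $C^2$, and $F_\ve(u,A)\leq M\lep^m$, he constructs for each $n>0$ a quantized polyhedral cycle $\nu$ with
\begin{equation}\label{roman}
\begin{gathered}
2F_\ve(u,A)\geq|\nu|(\Omega)\big(\lep-C\log\lep\big)-C\lep^{-n},\\
\|\mu(u,A)-\nu\|_{C^{0,1}_T(\Omega)^*}\leq C(F_\ve(u,A)+1)\lep^{-q},\qquad q=\tfrac32(m+n).
\end{gathered}
\end{equation}
The energy used in the lower bound lies in a set of measure $O(\lep^{-q})$. In a Lipschitz domain he obtains the same bound for the mass of $\nu$ away from the boundary. A flat norm version is given in \cite{RSS1}, and a weighted version, with the same double logarithm, is proved in \cite{DR} and used in \cite{DRY}. To our knowledge, more precise lower bounds are available only for boundedly many filaments close to a given curve \cite{CJ,RSS1,RSS2}.

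\subsection{The optimal \texorpdfstring{$\ve$}{epsilon}-level estimate}
We measure the distance between $(N-2)$-currents in the flat norm
$$
\|T\|_\flat=\sup\{\langle T,\phi\rangle\ :\ \phi\in C_c^\infty(\Omega,\Lambda^{N-2}),\ \|d\phi\|_\infty\leq1\}.
$$
It dominates the norm in \eqref{roman}, by Lemma \ref{lem:approx}. For a Borel set $S\subset\Omega$ we write
$$
\FF(S)=\int_S\Big(|\nabla_Au|^2+\frac1{2\ve^2}(1-|u|^2)^2\Big)+\Big(\frac{|S|}{|\Omega|}\Big)^{2/N}\int_\Omega|dA|^2\ \leq\ 2F_\ve(u,A).
$$

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^N$, $N\geq3$, be a bounded Lipschitz domain. There is a constant $C$, depending only on $\Omega$, with the following property. For any $0<\ve<r\leq1$ and any configuration $(u,A)$, there are a polyhedral $(N-2)$-current $\nu$ in $\Omega$ and a Borel set $S\subset\Omega$ such that
\begin{enumerate}[leftmargin=*,font=\normalfont]
\item $\nu/2\pi$ has integer multiplicity and $\partial\nu=0$ relative to $\Omega$;
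\item one has
\begin{equation}\label{main}
2F_\ve(u,A)\geq\Big(\log\frac r\ve-C\Big)\Big(|\nu|(\Omega)+\frac1r\|\mu(u,A)-\nu\|_\flat\Big);
\end{equation}
\item $\supp\nu\subset S$ and
\begin{equation}\label{local}
\FF(S)\geq\Big(\log\frac r\ve-C\Big)|\nu|(\Omega),\qquad |S|\leq\frac{Cr^2F_\ve(u,A)}{\log(r/\ve)}.
\end{equation}
\end{enumerate}
\end{theorem}

For $r=1$ the coefficient of the mass is $\lep-C$, and the distance from $\nu$ to the vorticity is controlled by the energy left over, divided by $\lep-C$.

\begin{remark}
Let $N=3$ and $F_\ve\leq M\lep^m$, and take $r=\lep^{-q}$ with $q$ as in \eqref{roman}. For small $\ve$, Theorem \ref{thm:main} gives the coefficient $\lep-q\log\lep-C$ and the bound $\|\mu-\nu\|_\flat\leq CF_\ve\lep^{-q-1}$. Moreover $|S|=O(\lep^{-q})$, and the last term of $\FF(S)$ is $O(\lep^{-n})$. This recovers \cite[Theorem 1.1]{Rom1}. The estimates in dual H\"older norms stated there follow by the interpolation argument of \cite[Section 8]{Rom1}.
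\end{remark}

Inequality \eqref{main} is sharp at every small scale.

\begin{proposition}\label{prop:sharp}
There are $r_0,C>0$ such that, for any $0<\ve<r\leq r_0$, some configuration $(u,0)$ with nonzero energy satisfies
$$
2F_\ve(u,0)\leq\Big(\log\frac r\ve+C\Big)\Big(|\nu|(\Omega)+\frac1r\|\mu(u,0)-\nu\|_\flat\Big)
$$
for every $(N-2)$-current $\nu$ of finite mass.
\end{proposition}

\begin{remark}
Apply this with $r=\lep^{2-q}$, $q>2$. Any $\nu$ with $\|\mu-\nu\|_\flat\leq F_\ve\lep^{-q}$ then satisfies $2F_\ve\leq|\nu|(\Omega)(\lep-(q-2)\log\lep+C)$. So a double logarithm is forced if one prescribes such an accuracy in advance, and Theorem \ref{thm:main} gives it the coefficient $q-1$. We do not determine the best coefficient in that formulation, nor the best constant $C$ in \eqref{main}.
\end{remark}

\subsection{Application to the first critical field}
Let $C_T^{0,1}(\Omega)$ be the space of Lipschitz $(N-2)$-forms whose tangential part vanishes on $\partial\Omega$. When \eqref{main} is tested against such a form, no additive error remains.

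\begin{corollary}\label{cor:flux}
Let $B\in C_T^{0,1}(\Omega)$ and $\mathrm R>0$. Assume that $\langle\Gamma,B\rangle\leq\mathrm R\,|\Gamma|(\Omega)$ for every polyhedral $(N-2)$-current $\Gamma$ with integer multiplicity and no boundary in $\Omega$. Set $C_B=C+\log^+(\|dB\|_\infty/\mathrm R)$. If $\ve<e^{-C_B}$, every configuration satisfies
$$
\Big|\int_\Omega\mu(u,A)\wedge B\Big|\leq\frac{2\mathrm R}{\lep-C_B}\,F_\ve(u,A).
$$
\end{corollary}

Now let $\Omega\subset\R^3$ be smooth and simply connected. Fix a divergence-free field $H_{0,\ex}\in L^2_{\rm loc}(\R^3,\R^3)$ and consider, for $h_\ex\geq0$,
$$
GL_\ve(\mathbf u,\mathbf A)=\frac12\int_\Omega|\nabla_{\mathbf A}\mathbf u|^2+\frac1{2\ve^2}(1-|\mathbf u|^2)^2+\frac12\int_{\R^3}|\curl\mathbf A-h_\ex H_{0,\ex}|^2 .
$$
The minimizer under the constraint $|\mathbf u|=1$ is the Meissner state $(e^{ih_\ex\phi_0},h_\ex A_0)$, with energy $h_\ex^2E_0$. In $\Omega$ one has $A_0=\curl B_0+\nabla\phi_0$, where $B_0$ is divergence-free and normal to the boundary \cite{Rom2,RSS1}. As in those papers we work with $B_0\in C_T^{0,1}(\Omega)$. We let
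$$
\mathrm R_0=\sup_\Gamma\frac1{|\Gamma|}\int_\Gamma B_0,\qquad H^0_{c_1}=\frac{\lep}{2\mathrm R_0},
$$
where $\Gamma$ ranges over the simple oriented Lipschitz curves in $\overline\Omega$ which are closed or have both ends on $\partial\Omega$. We assume $\mathrm R_0>0$.

\begin{theorem}\label{thm:hc1}
There is $K_0$, independent of $\ve$, such that for $h_\ex\leq H_{c_1}^0-K_0$ the global minimizers of $GL_\ve$ satisfy $\|1-|\mathbf u|\|_{L^\infty(\Omega)}\to0$ as $\ve\to0$.
\end{theorem}

In a general domain this was known for $h_\ex\leq H_{c_1}^0-K_0\log\lep$, by \cite{Rom2}. That paper also treats the appearance of vortices above $H^0_{c_1}+O(1)$. The double logarithm was removed in \cite{RSS1,RSS2} when $\mathrm R_0$ is attained by a unique nondegenerate curve, in which case \cite{RSS2} even finds the critical field up to $o(1)$. Theorem \ref{thm:hc1} assumes nothing about the optimal curves.

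\subsection{About the proof}
We use neither a grid nor two-dimensional lower bounds. Let $J$ be a level set of $u$ inside the vortex cores. For each length $s$ we replace $J$ by a cycle $\Gamma_s=J-\partial R_s$ which minimizes the mass of $\Gamma_s$ plus $1/s$ times the mass of $R_s$. Call $L(s)$ the minimum. This is an integer version of the flat norm with scale of Morgan and Vixie \cite{MV}.

Minimality is used twice. Following the coarea idea of \cite{ABL}, the level sets of the phase of $u$ cut the boundary of a tube around $\Gamma_s$ along competitors. This bounds from below the integral of the phase gradient $f$ on that boundary. Minimality also bounds the mean curvature of $\Gamma_s$ by $1/s$, which bounds the volume of the tube from above. The inequality $\frac12f^2\geq fG-\frac12G^2$, with $G$ the inverse of the distance to $\Gamma_s$, then yields an energy $\pi L$ per unit of logarithmic scale.

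The difficulty is that there are $\log(r/\ve)$ scales, and the errors must have a bounded sum. On the $i$-th scale we regularize at about $i^{2/3}$ times the radius of the tube. The curvature error is quadratic, hence of size $i^{-4/3}$. The error caused by moving the cycle is at most $i^{2/3}$ times the local decrease of $L$. This second error is paid for by the smaller scales, since mass which disappears at the $i$-th scale has contributed energy on about $i$ earlier ones.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes the notation and the gauge. Section \ref{sec:constr} constructs the cycles $\Gamma_s$. The sum over the scales is carried out in Section \ref{sec:lower}. Section \ref{sec:proof} proves Theorem \ref{thm:main} and Proposition \ref{prop:sharp}, and Section \ref{sec:hc1} proves the applications. The tube estimate is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}
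We set $k=N-2$ and $\Omega_\de=\{x\in\Omega:\dist(x,\partial\Omega)>\de\}$. The constants $C,c>0$ depend only on $\Omega$.

Unless otherwise stated, currents are currents in the open set $\Omega$, and boundaries are taken relative to $\Omega$. We refer to \cite{Fed,Sim} for their theory. We write $|T|$ for the mass measure of $T$ and $\M(T)=|T|(\Omega)$. A current is \emph{polyhedral} if it is the restriction to $\Omega$ of a polyhedral chain. We denote by $\RR$ the group of integer multiplicity rectifiable $(N-1)$-currents of finite mass. Note that $\|\partial T\|_\flat\leq\M(T)$.

Let $T\in\RR$ with $\M(\partial T)<\infty$, and let $\dd$ be $1$-Lipschitz. The slices
$$
\langle T,\dd,\rho\rangle=\partial(T\res\{\dd<\rho\})-(\partial T)\res\{\dd<\rho\}
$$
satisfy, for $O\subset\Omega$ open and $\psi\geq0$ Borel,
\begin{equation}\label{slice}
\int\psi(\rho)\,|\langle T,\dd,\rho\rangle|(O)\,d\rho\leq\int_O\psi(\dd)\,d|T| .
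\end{equation}

\subsection{Pushing currents across the boundary}
Since $\Omega$ is Lipschitz, there are $V\in C_c^\infty(\R^N,\R^N)$ and $t_0>0$ such that, for $0<t\leq t_0$, the map $\Phi_t=\mathrm{id}+tV$ is a diffeomorphism of $\R^N$ and $\Phi_t(\Omega)\subset\Omega_{ct}$. One obtains $V$ by patching the vertical directions of the local graphs; see \cite[Section 2]{EG}. Let $\Psi_t=\Phi_t^{-1}$ and $P_tT=((\Psi_t)_\#T)\res\Omega$. Then
\begin{equation}\label{push}
\partial P_tT=P_t\partial T,\qquad\M(P_tT)\leq(1+Ct)\,|T|(\Omega_{ct}).
\end{equation}
If $\Gamma$ is an integer multiplicity $k$-cycle of finite mass, the homotopy formula gives
\begin{equation}\label{homot}
\Gamma-P_t\Gamma=\partial Q,\qquad Q\in\RR,\quad\M(Q)\leq Ct\,\M(\Gamma).
\end{equation}

\begin{lemma}\label{lem:approx}\
\begin{enumerate}[leftmargin=*,font=\normalfont]
\item If $T$ is a $k$-current of finite mass and $\phi\in C^{0,1}_T(\Omega)$, then $|\langle T,\phi\rangle|\leq\|T\|_\flat\|d\phi\|_\infty$.
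\item If $\Gamma=\partial T$ has finite mass and $T\in\RR$, there are integer multiplicity polyhedral cycles $\Gamma_j$ with $\|\Gamma_j-\Gamma\|_\flat\to0$ and $\limsup\M(\Gamma_j)\leq\M(\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The extension $\bar\phi$ of $\phi$ by zero satisfies $d\bar\phi=\one_\Omega d\phi$. Mollify $\Psi_t^*\bar\phi$ at scale $ct/2$. The resulting forms have compact support in $\Omega$, and their differentials are bounded by $(1+Ct)\|d\phi\|_\infty$. They converge to $\phi$ boundedly and pointwise in $\Omega$.

(2) The open set $\Psi_t(\Omega)$ contains $\overline\Omega$. By slicing, for some small $\rho>0$ the current $T'=((\Psi_t)_\#T)\res\{\dist(\cdot,\Omega)<\rho\}$ is an integral current of $\R^N$. Let $0<\eta<\rho$. By \cite[4.2.20]{Fed} there are an integral polyhedral chain $P$ and a $(1+\eta)$-Lipschitz diffeomorphism $g$, with $|g-\mathrm{id}|\leq\eta$, such that $P-g_\#T'$ and its boundary have mass at most $\eta$. The cycle $(\partial P)\res\Omega$ has mass at most $\eta+(1+\eta)^k(1+Ct)\M(\Gamma)$. By the homotopy formula it tends to $P_t\Gamma$ in flat norm as $\eta\to0$. Now let $t\to0$ and use \eqref{homot}.
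\end{proof}

\subsection{Choice of gauge}
\begin{lemma}\label{lem:gauge}
A configuration with $|u|\leq1$ is gauge equivalent to one for which
\begin{equation}\label{gauge}
A=A'+A'',\qquad\|A'\|_{L^{2N/(N-2)}(\Omega)}\leq C\|dA\|_{L^2(\Omega)},\qquad\|A''\|_{L^\infty(\Omega)}\leq C.
\end{equation}
\end{lemma}
\begin{proof}
We use the following two facts from \cite[Theorem 1.1]{CM}. There is $A'$ with $dA'=dA$ and $\|A'\|_{H^1}\leq C\|dA\|_{L^2}$. The closed form $A-A'$ can be written as $d\varphi+\omega$, with $\varphi\in H^2$ and $\omega$ in a fixed finite-dimensional space of forms, smooth on $\overline\Omega$, that represents the first de Rham cohomology of $\Omega$.

In this space, the forms with periods in $2\pi\mathbb Z$ form a lattice of full rank, and each of them equals $(ig,dg)$ for some smooth $g:\Omega\to S^1$. Hence $\omega=(ig,dg)+A''$ with $|A''|\leq C$. Take the pair $(u\bar ge^{-i\varphi},A'+A'')$ and apply Sobolev's inequality.
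\end{proof}

\section{The vortex approximation}\label{sec:constr}
In this section and the next, $\ve\leq1$, $u$ is smooth on $\R^N$, $|u|\leq1$, and \eqref{gauge} holds. We let
$$
K=\{x\in\Omega:|u(x)|<1/2\}.
$$

\subsection{The core current}
We choose a level set of $u$ by the averaging argument of \cite{HL}, which is also used in \cite{ABO}.

\begin{lemma}\label{lem:core}
There are an integer multiplicity $k$-current $J$, a function $0\leq f\in L^1(\Omega)$, and currents $Y_\beta\in\RR$, defined for a.e. $\beta\in(0,2\pi)$, such that
\begin{equation}\label{coarea}
\partial Y_\beta=J,\qquad\int_0^{2\pi}|Y_\beta|(E)\,d\beta=\int_Ef\quad\text{for all Borel sets }E\subset\Omega.
\end{equation}
Moreover $f=|\nabla(u/|u|)|$ in $\Omega\setminus K$, and
\begin{equation}\label{core}
\M(J)\leq C\FF(K),\qquad\int_Kf\leq C\ve\FF(K),\qquad\|\mu(u,A)-2\pi J\|_\flat\leq C\ve F_\ve(u,A).
\end{equation}
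\end{lemma}
\begin{proof}
We have $|K|\leq C\ve^2\FF(K)$. By \eqref{gauge} and H\"older's inequality, $\int_K|A|^2\leq C\FF(K)$. Therefore
\begin{equation}\label{onK}
\int_K|\nabla u|^2\leq C\FF(K),\qquad\int_K\big(|\nabla u|+|A|\big)\leq C\ve\FF(K).
\end{equation}
The coarea formula and Fubini's theorem give
$$
\int_{|y|<1/10}\HH^k(\Omega\cap u^{-1}(y))\,dy\leq\int_K|\nabla u|^2,\qquad\int_{|y|<1/10}\int_K\frac{|\nabla u|}{|u-y|}\,dx\,dy\leq C\int_K|\nabla u|.
$$
By Sard's theorem we can pick a regular value $y$ of $u$, with $|y|<1/10$, at which both integrands are at most $C$ times the corresponding right-hand sides.

Fix $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ on $B_{1/4}$ and $|\nabla\chi|\leq5$. Set $v=u-\chi(u)y$. Then $|v|\geq\frac12|u-y|$, $v=u-y$ near $u^{-1}(y)$, and $v=u$ in $\Omega\setminus K$. Let $w=v/|v|$ and $f=|\nabla w|\leq C|\nabla u|/|u-y|$. Let $J$ and $Y_\beta$ be the currents of integration on $u^{-1}(y)$ and $w^{-1}(e^{i\beta})$. With the natural orientations, $\partial Y_\beta=J$ and $d(iw,dw)=2\pi J$. The coarea formula for $w$ gives \eqref{coarea}, and the choice of $y$ gives the first two bounds in \eqref{core}.

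Finally $\mu-2\pi J=dX$, where $X=j(u,A)+A-(iw,dw)$. In $\Omega\setminus K$ we write $u=|u|e^{i\theta}$ locally and find
$$
|X|=(1-|u|^2)|d\theta-A|\leq2(1-|u|^2)|\nabla_Au|.
$$
In $K$ we have $|X|\leq|\nabla u|+2|A|+f$. Thus $\|X\|_{L^1}\leq C\ve F_\ve(u,A)$.
\end{proof}

\subsection{Regularization at a given scale}
For $s>0$ define
\begin{equation}\label{defL}
L(s)=\min_{R\in\RR}\Big(\M(J-\partial R)+\frac1s\M(R)\Big).
\end{equation}
The minimum is attained, by the Federer--Fleming compactness theorem. Fix a minimizer $R_s$ and let
$$
\Gamma_s=J-\partial R_s,\qquad\Sigma_s=\supp\Gamma_s,\qquad\dd_s=\min\{1,\dist(\cdot,\Sigma_s)\},
$$
with $\dd_s=1$ if $\Sigma_s$ is empty. By the boundary rectifiability theorem, $\Gamma_s$ is an integer multiplicity cycle. Our approximation of the vorticity will be $2\pi\Gamma_r$.

The function $L$ is nonincreasing and $sL(s)$ is nondecreasing, so $L$ is continuous. Also $\M(\Gamma_s)\leq L(s)\leq\M(J)$. Using $R_s$ as a competitor for $L(2s)$ gives
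\begin{equation}\label{fill}
\M(R_s)\leq2s\big(L(s)-L(2s)\big).
\end{equation}

The next lemma allows us to ignore a layer along the boundary.

\begin{lemma}\label{lem:layer}
There is $\de_0\in(0,1)$ such that, for $0<\de\leq\de_0$, $s,\tau>0$, and $T\in\RR$,
$$
(1-C\de)L(\tau)\leq|\Gamma_s-\partial T|(\Omega_\de)+\frac1\tau\Big(|T|(\Omega_\de)+\M(R_s)+C\de\,\M(\Gamma_s)\Big).
$$
\end{lemma}
\begin{proof}
Take $t=\de/c$, and let $Q$ be given by \eqref{homot} for $\Gamma_s$. The current $R=R_s+Q+P_tT$ satisfies $J-\partial R=P_t(\Gamma_s-\partial T)$. Insert it in \eqref{defL} and use \eqref{push}.
\end{proof}

We also need to know that the cycles at two different scales are mostly close to each other.

\begin{lemma}\label{lem:compare}
If $0<s\leq\sigma$ and $0<\rho\leq\min\{\sigma,1\}$, then
$$
\int\min\Big\{1,\frac{\dd_\sigma}\rho\Big\}\,d|\Gamma_s|\leq L(s)-L(\sigma)+\frac2\rho\big(\M(R_s)+\M(R_\sigma)\big).
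$$
\end{lemma}
\begin{proof}
Let $T=R_s-R_\sigma$, so that $\partial T=\Gamma_\sigma-\Gamma_s$. For $t\in(0,\rho)$ let $R=R_\sigma+T\res\{\dd_\sigma<t\}$. Then $\M(R)\leq\M(R_s)+\M(R_\sigma)$ and
$$
J-\partial R=\Gamma_s\res\{\dd_\sigma<t\}-\langle T,\dd_\sigma,t\rangle .
$$
We use $R$ as a competitor for $L(\sigma)$. Since $\M(\Gamma_s)\leq L(s)$, we get
$$
|\Gamma_s|(\{\dd_\sigma\geq t\})\leq L(s)-L(\sigma)+\M(\langle T,\dd_\sigma,t\rangle)+\frac1\sigma\big(\M(R_s)+\M(R_\sigma)\big).
$$
Average over $t\in(0,\rho)$ and apply \eqref{slice}.
\end{proof}

\subsection{Tubes}
The following is an inequality of Heintze--Karcher type \cite{HK}. We stress that its error is quadratic in $\de/s$. The proof is in Appendix \ref{app}.

\begin{proposition}\label{prop:tube}
Let $0<\de\leq\min\{s,1\}$ and $U=\{x\in\Omega_\de:\dd_s(x)<\de\}$. Almost every $x\in U$ has a unique nearest point $p(x)$ in $\Sigma_s$, and for every Borel function $\psi\geq0$,
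$$
\int_U\psi(p(x),\dd_s(x))\,dx\leq2\pi\Big(1+C\frac{\de^2}{s^2}\Big)\int\!\!\int_0^\de\psi(y,\rho)\,\rho\,d\rho\,d|\Gamma_s|(y).
$$
\end{proposition}

\section{Lower bound for the energy of the phase}\label{sec:lower}
We now build a test function for the inequality $\frac12f^2\geq fG-\frac12G^2$.

\begin{proposition}\label{prop:G}
Let $0<s_0\leq r\leq1$ and $s_i=e^is_0$. There are an integer $n\geq0$ with $s_n\leq r$, Borel sets $U_1,\dots,U_n\subset\Omega$, and a Borel function $G$ such that
\begin{equation}\label{sizeG}
|U_i|\leq Cs_i^2L(s_i),\qquad0\leq G\leq C\sum_{i=1}^n\frac1{s_i}\one_{U_i},
\end{equation}
and
\begin{equation}\label{lowerG}
\int_\Omega\Big(fG-\frac12G^2\Big)\geq\pi L(r)\log\frac r{s_0}+\frac\pi2\int_{s_0}^r\big(L(s)-L(r)\big)\frac{ds}s-CL(s_0).
\end{equation}
\end{proposition}
\begin{proof}
Write $L_0=L(s_0)$. If $s_1>\de_0r/4$, then $\log(r/s_0)\leq C$, and we may take $n=0$ and $G=0$. Otherwise let $n$ be the largest integer with $s_n\leq\de_0r/4$. Note that $\log(r/s_0)\leq n+C$.

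\step{Step 1. The scales and the test function.}
For $1\leq i\leq n$ set
$$
\kappa_i=\min\{i,n+1-i\},\qquad\sigma_i=\kappa_i^{2/3}s_i,\qquad\tau_i=\kappa_i^2s_i .
$$
The tube of radius $s_i$ will be drawn around $\Gamma_{\sigma_i}$, and the cycles on its boundary will be compared with $L(\tau_i)$. Since $\kappa_i^2\leq2e^{n-i}$, we have $s_i\leq\sigma_i\leq\tau_i\leq r/2$. Also $\sigma_{i+1}/\sigma_i\geq2^{-2/3}e>\sqrt2$, and
\begin{equation}\label{summable}
\sum_{i=1}^n\big(s_i+\kappa_i^{-4/3}\big)\leq C .
\end{equation}
Abbreviate $\Gamma^i=\Gamma_{\sigma_i}$, $\dd^i=\dd_{\sigma_i}$, and $D_i=\M(R_{\sigma_i})$. Define
$$
U_i=\{x\in\Omega_{s_i}:\dd^i(x)<s_i\},\qquad b_i=\frac1{s_i}\one_{U_i},\qquad g_i=\frac1{\dd^i}\one_{U_i\cap\{\dd^i>s_{i-1}\}},
$$
and
$$
G=\sum_{i=1}^n\big(g_i+\kappa_i^{-2}b_i\big).
$$
Then $g_i\leq e\,b_i$, and Proposition \ref{prop:tube} with $\psi=1$ gives \eqref{sizeG}. In particular
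\begin{equation}\label{bb}
\int_\Omega b_ib_l\leq Ce^{-|i-l|}L_0 .
\end{equation}

\step{Step 2. Lower bound for $\int fG$.}
The current $Z=Y_\beta-R_{\sigma_i}$ has boundary $\Gamma^i$, which is supported in $\{\dd^i=0\}$. For $\rho\in(s_{i-1},s_i)$, the current $T=Z\res\{\dd^i<\rho\}$ therefore satisfies $\Gamma^i-\partial T=-\langle Z,\dd^i,\rho\rangle$. Lemma \ref{lem:layer}, with $\de=s_i$, $s=\sigma_i$, and $\tau=\tau_i$, gives
$$
L(\tau_i)\leq|\langle Z,\dd^i,\rho\rangle|(\Omega_{s_i})+\frac{|Y_\beta|(U_i)+2D_i}{\tau_i}+C(s_i+\kappa_i^{-2})L_0 .
$$
We integrate against the probability measure $d\rho/\rho$ on $(s_{i-1},s_i)$ and use \eqref{slice}. This gives
$$
L(\tau_i)\leq\int\big(g_i+\kappa_i^{-2}b_i\big)\,d|Y_\beta|+C\frac{D_i}{s_i}+C(s_i+\kappa_i^{-2})L_0 .
$$
Integrating in $\beta$ by \eqref{coarea}, and summing with the help of \eqref{summable}, we obtain
\begin{equation}\label{fG}
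\int_\Omega fG\geq2\pi\sum_iL(\tau_i)-C\sum_i\frac{D_i}{s_i}-CL_0 .
\end{equation}

\step{Step 3. Upper bound for $\int G^2$.}
By \eqref{bb} and \eqref{summable}, the terms of $\int G^2$ that contain a factor $\kappa_i^{-2}b_i$ add up to at most $CL_0$. Proposition \ref{prop:tube} with $\psi(y,\rho)=\rho^{-2}\one_{\{\rho>s_{i-1}\}}$ gives
$$
\int_\Omega g_i^2\leq2\pi\big(1+C\kappa_i^{-4/3}\big)L(\sigma_i).
$$

It remains to estimate the overlap of different shells. Let $l<i$, so that $s_l\leq s_{i-1}$. Suppose that $g_l(x)g_i(x)\neq0$, and let $y$ be a nearest point to $x$ in $\Sigma_{\sigma_l}$. Then $x\in U_l$ and $\dd^l(x)>s_{i-1}-\dd^i(y)$. The set of $\rho\in(0,s_l)$ with $\rho>s_{i-1}-\dd^i(y)$ has length at most $s_l\min\{1,\dd^i(y)/s_{i-1}\}$. Proposition \ref{prop:tube} for $\Gamma^l$, followed by Lemma \ref{lem:compare}, yields
$$
\int_\Omega g_lg_i\leq\frac{Cs_l^2}{s_ls_i}\int\min\Big\{1,\frac{\dd^i}{s_{i-1}}\Big\}d|\Gamma^l|\leq Ce^{l-i}\Big(L(\sigma_l)-L(\sigma_i)+\frac{D_l}{s_l}+\frac{D_i}{s_i}\Big).
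$$
We sum over $l<i$. The sequence $L(\sigma_j)$ is nonincreasing, and each decrement $L(\sigma_j)-L(\sigma_{j+1})$ receives the total weight $\sum_{l\leq j<i}e^{l-i}\leq C$. Hence
\begin{equation}\label{G2}
\int_\Omega G^2\leq2\pi\sum_iL(\sigma_i)+C\sum_i\frac{D_i}{s_i}+CL_0 .
\end{equation}

\step{Step 4. Summation of the errors.}
By \eqref{fill}, $D_i/s_i\leq2\kappa_i^{2/3}(L(\sigma_i)-L(2\sigma_i))$. So \eqref{fG} and \eqref{G2} show that the left-hand side of \eqref{lowerG} is at least $\pi I-CL_0$, where
$$
I=\sum_{i=1}^n\Big(2L(\tau_i)-L(\sigma_i)-C_1\kappa_i^{2/3}\big(L(\sigma_i)-L(2\sigma_i)\big)\Big)
$$
and $C_1=C_1(\Omega)$. Let $\lambda=-dL$. This is a nonnegative measure on $[s_0,r]$ of total mass at most $L_0$. Then $I=nL(r)+\int\Theta\,d\lambda$, with
$$
\Theta(t)=2\,\#\{i:\tau_i<t\}-\#\{i:\sigma_i<t\}-C_1\sum_{i:\ \sigma_i<t\leq2\sigma_i}\kappa_i^{2/3}.
$$
Put $z=\log(t/s_0)\in[0,n+C]$. If $\sigma_i<t$, then $\kappa_i\leq i<z$. The last sum has at most two terms, because $\sigma_{i+2}>2\sigma_i$. Finally, $\tau_i<t$ whenever $i\leq n$ and $i<z-2\log(1+z)$. Consequently
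$$
\Theta(t)\geq2\big(z-2\log(1+z)-C\big)-z-2C_1z^{2/3}\geq\frac z2-C .
$$
Since $\int\log(t/s_0)\,d\lambda(t)=\int_{s_0}^r(L(s)-L(r))\frac{ds}s$ and $n\geq\log(r/s_0)-C$, this proves \eqref{lowerG}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}
\subsection{Proof of Theorem \ref{thm:main}}
Write $F=F_\ve(u,A)$ and $\Lambda=\log(r/\ve)$. We may assume that $\Lambda$ exceeds a large constant, since otherwise $\nu=0$ and $S=\emptyset$ will do. In Steps 1--3 we work under the assumptions of Section \ref{sec:constr}. In Steps 1 and 2 we also assume $L(r)>0$.

\step{Step 1. From the phase to the free energy.}
Let $s_0\in[\ve,r]$ and $L_0=L(s_0)$. Take $G$ and $U_i$ from Proposition \ref{prop:G}, and set
$$
S=K\cup\bigcup_iU_i,\qquad h=\Big(\frac{|S|}{|\Omega|}\Big)^{2/N}\int_\Omega|dA|^2 .
$$
From \eqref{sizeG} and the triangle inequality in $L^\infty$, $L^1$, and $L^4$,
\begin{equation}\label{normsG}
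\|G\|_\infty\leq\frac C{s_0},\qquad\int_\Omega G\leq CL_0,\qquad\int_\Omega G^4\leq\frac{CL_0}{s_0^2}.
\end{equation}
By \eqref{gauge} and H\"older's inequality,
$$
\int_\Omega|A'|G\leq C\|dA\|_{L^2}\sum_i\frac1{s_i}\min\{s_i^2L_0,|S|\}^{\frac12+\frac1N}\leq C\|dA\|_{L^2}|S|^{\frac1N}L_0^{\frac12}.
$$
For the last inequality, split the sum where $s_i^2L_0=|S|$; both parts are geometric. Since $|A''|\leq C$, it follows that
\begin{equation}\label{AG}
2\int_\Omega|A|G\leq\frac h2+CL_0 .
\end{equation}

In $\Omega\setminus K$ write locally $u=\varrho e^{i\theta}$, so that $\frac12\leq\varrho\leq1$ and $f=|\nabla\theta|$. Then
$$
|\nabla_Au|^2\geq\varrho^2|\nabla\theta-A|^2\geq2(f-|A|)G-\frac{G^2}{\varrho^2},
$$
and
$$
\frac{G^2}{\varrho^2}\leq G^2+4(1-\varrho^2)G^2\leq G^2+\frac{(1-\varrho^2)^2}{2\ve^2}+8\ve^2G^4 .
$$
We integrate over $S\setminus K$, recalling that $G=0$ outside $S$. By \eqref{core} and \eqref{normsG}, we have $\int_KfG\leq C(\ve/s_0)\FF(K)$ and $\ve^2\int G^4\leq CL_0$. Together with \eqref{AG}, this gives
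$$
\int_{S\setminus K}\Big(|\nabla_Au|^2+\frac{(1-|u|^2)^2}{2\ve^2}\Big)\geq\int_\Omega(2fG-G^2)-C\frac\ve{s_0}\FF(K)-\frac h2-CL_0 .
$$
We add $h$ and the integral of the same density over $K$. As $K\subset S$, we find
$$
\FF(S)\geq\int_\Omega(2fG-G^2)+\Big(\frac12-C\frac\ve{s_0}\Big)\FF(K)-CL_0 .
$$
Fix $s_*=C_2\ve$, with $C_2\geq1$ so large that the coefficient of $\FF(K)$ is at least $\frac14$ when $s_0\geq s_*$. By \eqref{lowerG} and \eqref{core}, for every $s_0\in[s_*,r]$,
\begin{equation}\label{alls0}
\FF(S)\geq2\pi L(r)\log\frac r{s_0}+\pi\int_{s_0}^r\big(L(s)-L(r)\big)\frac{ds}s-C_3L(s_0)+c\,\M(J).
\end{equation}

\step{Step 2. Choice of the initial scale.}
The value $L(s_*)$ may be much larger than $L(r)$, so we cannot simply take $s_0=s_*$. Let $\alpha=\pi\log2/(4C_3)$, and let $s_0$ minimize $s^\alpha L(s)$ over $[s_*,r]$. We claim that
\begin{equation}\label{claim}
\pi\int_{s_0}^r\big(L(s)-L(r)\big)\frac{ds}s-C_3L(s_0)\geq-4C_3L(r).
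\end{equation}
This is clear if $L(s_0)\leq4L(r)$. Otherwise $(r/s_0)^\alpha\geq L(s_0)/L(r)>4$, so the interval $[s_0,2^{1/\alpha}s_0]$ is contained in $[s_0,r]$. On this interval $L(s)\geq\frac12L(s_0)$, hence $L(s)-L(r)\geq\frac14L(s_0)$. The first term in \eqref{claim} is then at least $\frac{\pi\log2}{4\alpha}L(s_0)=C_3L(s_0)$. This proves the claim.

The choice of $s_0$ also gives $(s_0/s_*)^\alpha\leq L(s_*)/L(s_0)\leq\M(J)/L(r)$. Therefore
$$
2\pi L(r)\log\frac{s_0}{s_*}\leq\frac{2\pi}\alpha L(r)\log\frac{\M(J)}{L(r)}\leq c\,\M(J)+CL(r),
$$
with the same $c$ as in \eqref{alls0}. We conclude that
\begin{equation}\label{key}
2F\geq\FF(S)\geq2\pi L(r)\,(\Lambda-C).
\end{equation}
If $L(r)=0$, the same holds with $S=\emptyset$.

\step{Step 3. The remaining estimates.}
The current $J$ does not depend on $r$. So \eqref{key}, applied at each scale, and the bound $L\leq\M(J)\leq CF$ give
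$$
L(s)\leq\frac{CF}{1+\log(s/\ve)}\qquad\text{for }\ve\leq s\leq1 .
$$
The function $s/(1+\log(s/\ve))$ is increasing on this interval. Hence, by \eqref{sizeG},
$$
|S|\leq C\ve^2F+C\sum_is_i^2L(s_i)\leq\frac{Cr^2F}\Lambda .
$$
Thus $\nu=2\pi\Gamma_r$ satisfies the two inequalities \eqref{local}. By \eqref{core}, $\|\mu-\nu\|_\flat\leq2\pi\M(R_r)+C\ve F$. With \eqref{key} this gives
\begin{equation}\label{almost}
\M(\nu)+\frac1r\|\mu-\nu\|_\flat\leq2\pi L(r)+Ce^{-\Lambda}F\leq\frac{2F}{\Lambda-C}+Ce^{-\Lambda}F .
\end{equation}

\step{Step 4. General configurations.}
Replacing $u$ by $u/\max\{1,|u|\}$ does not increase the energy density. It changes $j(u,A)$ by at most $|1-|u|^2||\nabla_Au|$, and so it changes $\mu$ by at most $C\ve F$ in flat norm. This only affects the constant in the last term of \eqref{almost}. We may thus assume $|u|\leq1$ and, by gauge invariance, \eqref{gauge}.

Choose smooth maps $u_j$ with $|u_j|\leq1$ that converge to $u$ in $H^1(\Omega)$ and almost everywhere. The energy densities and the forms $j(u_j,A)$ converge in $L^1(\Omega)$. Apply Steps 1--3 to $(u_j,A)$. Then apply Lemma \ref{lem:approx}(2) to the resulting cycles, which is allowed because $\Gamma_r=\partial(Y_\beta-R_r)$. We obtain polyhedral cycles $\nu_j$ and sets $S_j$ which satisfy \eqref{local} and \eqref{almost} for $(u,A)$, up to additive errors that tend to zero.

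If $\liminf\M(\nu_j)=0$, then $\nu=0$ and $S=\emptyset$ satisfy \eqref{local} and \eqref{almost}, by lower semicontinuity of the flat norm. Otherwise $F>0$, and for large $j$ the errors are absorbed by increasing the constants by one. In that case we take $\nu=\nu_j$ and $S=S_j\cup\supp\nu_j$, which has the same measure as $S_j$.

Finally, for $\Lambda>C'>C$,
$$
\frac1{\Lambda-C'}-\frac1{\Lambda-C}\geq\frac{C'-C}{\Lambda^2}.
$$
So the right-hand side of \eqref{almost} is at most $2F/(\Lambda-C')$ for a suitable $C'=C'(\Omega)$. This is \eqref{main}.\qed

\subsection{Proof of Proposition \ref{prop:sharp}}
Let $\rho=C_0r$, where $C_0\geq4$ is a dimensional constant fixed below. For $r_0$ small we may assume, after a translation, that $B_{2\rho}\subset\Omega$. Write $x=(x',x_N)$ and $\zeta=|x'|-\rho+ix_N$, and let $\ell$ be the $k$-dimensional area of the sphere $\{\zeta=0\}$. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_{3/2}$, and set
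$$
u=\min\{1,|\zeta|/\ve\}\exp\big(i\chi(x/\rho)\arg\zeta\big),\qquad\arg\zeta\in(-\pi,\pi].
$$
In $\{|\zeta|<\rho/2\}$ the volume element is the product one, up to a factor $1+O(|\zeta|/\rho)$. Elsewhere $|\nabla u|\leq C\rho^{-1}\one_{B_{2\rho}}$. Hence
$$
2F_\ve(u,0)\leq2\pi\ell\Big(\log\frac r\ve+C\Big),\qquad\mu(u,0)=\frac2{\ve^2}\one_{\{|\zeta|<\ve\}}\,d|x'|\wedge dx_N .
$$
Let $\phi=\eta(|\zeta|/\rho)\,{*}(d|x'|\wedge dx_N)$, where $\eta$ is smooth, $0\leq\eta\leq1$, $\eta=1$ on $[0,\frac14]$, and $\eta=0$ on $[\frac12,\infty)$. Then $|\phi|\leq1$, and $|d\phi|\leq C_0/\rho=1/r$ for a suitable $C_0$. For every $\nu$ we thus have
$$
2\pi\ell\leq\frac2{\ve^2}\,|\{|\zeta|<\ve\}|=\langle\mu,\phi\rangle\leq\M(\nu)+\frac1r\|\mu-\nu\|_\flat .
$$
The first inequality holds by the convexity of $t\mapsto t^k$. The proposition follows.\qed

\section{Proof of the estimate for the first critical field}\label{sec:hc1}
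\begin{proof}[Proof of Corollary \ref{cor:flux}]
Apply Theorem \ref{thm:main} with $r=\min\{1,\mathrm R/\|dB\|_\infty\}$, so that $\log(r/\ve)-C=\lep-C_B$. By Lemma \ref{lem:approx}(1),
$$
|\langle\mu,B\rangle|\leq\mathrm R\,\M(\nu)+\|dB\|_\infty\|\mu-\nu\|_\flat\leq\mathrm R\Big(\M(\nu)+\frac1r\|\mu-\nu\|_\flat\Big).
$$
Now use \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hc1}]
Here the constants may also depend on $H_{0,\ex}$. Let $(\mathbf u,\mathbf A)$ be a minimizer, and set $u=e^{-ih_\ex\phi_0}\mathbf u$, $A=\mathbf A-h_\ex A_0$, and $F=F_\ve(u,A)$. The energy splitting of \cite{Rom2} (see also \cite[Section 1.3]{RSS1}) states that
\begin{multline*}
GL_\ve(\mathbf u,\mathbf A)=h_\ex^2E_0+F+\frac12\int_{\R^3\setminus\Omega}|\curl A|^2\\
-h_\ex\int_\Omega\mu(u,A)\wedge B_0+\frac{h_\ex^2}2\int_\Omega(|u|^2-1)|\curl B_0|^2 .
\end{multline*}
The last term is at most $C\ve h_\ex^2F^{1/2}$ in absolute value.

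An integer multiplicity polyhedral $1$-cycle in $\Omega$ is a sum, with additive masses, of simple loops and of simple arcs ending on $\partial\Omega$. So Corollary \ref{cor:flux} applies with $B=B_0$ and $\mathrm R=\mathrm R_0$. Take $K_0=(C_{B_0}+1)/(2\mathrm R_0)$. For $h_\ex\leq H^0_{c_1}-K_0$ we get
$$
F-h_\ex\int_\Omega\mu(u,A)\wedge B_0\geq\frac F{\lep-C_{B_0}}\geq\frac F{\lep}.
$$
Since $GL_\ve(\mathbf u,\mathbf A)\leq h_\ex^2E_0$, it follows that $F\leq C\ve^2\lep^6$.

We finish with a standard clearing-out argument. A minimizer satisfies $|\mathbf u|\leq1$. In the Coulomb gauge of $\Omega$,
$$
\|\mathbf A\|_{L^6(\Omega)}\leq C\|\curl\mathbf A\|_{L^2(\Omega)}\leq C\lep .
$$
The rescaled pair $\tilde u(x)=\mathbf u(\ve x)$, $\tilde A(x)=\ve\mathbf A(\ve x)$ therefore has $\|\tilde A\|_{L^6}\leq C\ve^{1/2}\lep$. It solves
$$
-\Delta\tilde u=-2i\tilde A\cdot\nabla\tilde u-|\tilde A|^2\tilde u+(1-|\tilde u|^2)\tilde u\quad\text{in }\ve^{-1}\Omega,
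$$
with homogeneous Neumann conditions. Caccioppoli's inequality, followed by the $W^{2,3/2}$ and $W^{2,2}$ estimates on unit balls, bounds $\tilde u$ uniformly in $C^{0,1/2}$ up to the boundary. On the other hand, $\int(1-|\tilde u|^2)^2\leq4F/\ve\to0$. Hence $|\tilde u|\to1$ uniformly.
\end{proof}

\appendix
\section{Proof of the tube estimate}\label{app}
For smooth submanifolds, Proposition \ref{prop:tube} comes from the Jacobian estimate of \cite{HK}. Normal bundles of singular sets with bounded mean curvature were studied by Santilli \cite{Sant}, starting from the viscosity formulation of White \cite{Whi}. The direct proof below follows that viewpoint. We obtain the quadratic error by pairing opposite normal directions.

We drop the index $s$ from $\Gamma_s$, $\Sigma_s$, and $\dd_s$, and assume $\Gamma\neq0$.

\step{Step 1. The mean curvature.}
By minimality, $\M(\Gamma)\leq\M(\Gamma+\partial T)+\M(T)/s$ for all $T\in\RR$. Let $X\in C_c^1(\Omega,\R^N)$. The homotopy formula gives $(\mathrm{id}+tX)_\#\Gamma=\Gamma+\partial T$ with $\M(T)\leq(|t|+o(t))\int|X|\,d|\Gamma|$. Hence
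\begin{equation}\label{firstvar}
\Big|\int\diver_\Gamma X\,d|\Gamma|\Big|\leq\frac1s\int|X|\,d|\Gamma| .
\end{equation}
By the monotonicity formula \cite[\S17]{Sim}, the density of $|\Gamma|$ is upper semicontinuous, so it is at least one at every point of $\Sigma$. Thus $\Sigma$ is countably $k$-rectifiable and $\HH^k\res\Sigma\leq|\Gamma|$. In particular $\Sigma$ is Lebesgue null.

We need the following maximum principle \cite{Whi}. \emph{If $q$ is smooth and $q|_\Sigma$ has a local maximum at $y\in\Sigma$, then the sum of the $k$ smallest eigenvalues of $D^2q(y)$ is at most $|\nabla q(y)|/s$.}

To prove it, we subtract $q(y)+|x-y|^4$ from $q$, so that the maximum is strict and equal to zero. If the conclusion fails, then on a small ball around $y$ we have $\tr_PD^2q>|\nabla q|/s$ for every $k$-plane $P$. For small $\eta>0$, the part of $\Sigma\cap\{q\geq-\eta\}$ in this ball is compact. Let $X=(q+\eta)_+^2\nabla q$, cut off away from this compact set. On $\Sigma$ we have $\diver_\Gamma X\geq|X|/s$, with strict inequality near $y$. This contradicts \eqref{firstvar}.

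\step{Step 2. The differential of the projection.}
The function
$$
\varphi(x)=\sup_{y\in\Sigma}\Big(x\cdot y-\frac12|y|^2\Big)=\frac12|x|^2-\frac12\dist(x,\Sigma)^2
$$
is convex. By Alexandrov's theorem there is a Borel set $U'\subset U\setminus\Sigma$, of full measure in $U$, on which $\varphi$ is twice differentiable. For $x\in U'$ the nearest point in $\overline\Sigma$ is unique and equal to $p(x)=\nabla\varphi(x)$. It belongs to $\Sigma$, because $\dd(x)<\de<\dist(x,\partial\Omega)$. The matrix $B=D^2\varphi(x)\geq0$ is the differential of $p|_{U'}$ at $x$. Denote its eigenvalues by $\lambda_1\geq\dots\geq\lambda_N\geq0$.

Fix $x\in U'$ and $\eta>0$, and put $y=p(x)$ and $\xi=x-y$. If $y+z\in\Sigma$ and $v$ is small, then
$$
(x+v)\cdot(y+z)-\frac12|y+z|^2\leq\varphi(x+v)\leq x\cdot y-\frac12|y|^2+v\cdot y+\frac12(B+\eta)v\cdot v .
$$
Choosing $v=(B+\eta)^{-1}z$, we obtain
\begin{equation}\label{touch}
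\xi\cdot z-\frac12|z|^2+\frac12(B+\eta)^{-1}z\cdot z\leq0\qquad\text{for small }z\text{ with }y+z\in\Sigma .
\end{equation}
We apply the maximum principle to the left-hand side and let $\eta\to0$. This shows that $\lambda_k>0$ and
\begin{equation}\label{oneside}
a(x):=\frac1k\sum_{i=1}^k\frac1{\lambda_i}\leq1+t,\qquad\text{where }t=\frac\de{ks}\leq1 .
\end{equation}

\step{Step 3. Opposite normals.}
At $\HH^k$-a.e. $y\in\Sigma$ the measure $|\Gamma|$ has an approximate tangent plane $P_y$. Every vector of $P_y$ is a limit of vectors $z_j/\rho_j$ with $y+z_j\in\Sigma$ and $\rho_j\downarrow0$. At such a point $y$, the first order part of \eqref{touch} shows that $\xi\perp P_y$.

Suppose that both $x=y+\xi$ and $x'=y-\xi$ belong to $U'$ and project to $y$. Let $B$ and $B'$ be their matrices. Adding the two inequalities \eqref{touch} cancels the linear terms and gives
$$
\big((B+\eta)^{-1}+(B'+\eta)^{-1}\big)z\cdot z\leq2|z|^2\qquad\text{for }z\in P_y .
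$$
The trace of a symmetric matrix on a $k$-plane is at least the sum of its $k$ smallest eigenvalues. Taking the trace on $P_y$ and letting $\eta\to0$, we find
\begin{equation}\label{twoside}
a(x)+a(x')\leq2 .
\end{equation}

For $\xi\in P_y^\perp$, let $\omega_y(\xi)=a(y+\xi)^k$ if $y+\xi\in U'$ and $p(y+\xi)=y$. Otherwise let $\omega_y(\xi)=0$. By \eqref{oneside}, \eqref{twoside}, and convexity, in all cases
\begin{equation}\label{pair}
\omega_y(\xi)+\omega_y(-\xi)\leq(1+t)^k+(1-t)^k\leq2+Ct^2 .
\end{equation}

\step{Step 4. Integration.}
Since $p|_{U'}$ is differentiable at every point, $U'$ is a countable disjoint union of Borel sets on which $p$ is Lipschitz. The $k$-dimensional Jacobian of $p$ is $\lambda_1\cdots\lambda_k$. It is at least $a^{-k}$, by the inequality between the arithmetic and geometric means. The coarea formula for Lipschitz maps into a rectifiable set \cite[3.2.22]{Fed} now gives
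\begin{align*}
\int_{U}\psi(p,\dd)\,dx&\leq\int_{U'}\psi(p,\dd)\,a^k\,\lambda_1\cdots\lambda_k\,dx\\
&=\int_\Sigma\int_{\{\xi\in P_y^\perp:\ |\xi|<\de\}}\psi(y,|\xi|)\,\omega_y(\xi)\,d\HH^2(\xi)\,d\HH^k(y).
\end{align*}
We symmetrize the inner integral under $\xi\mapsto-\xi$ and use \eqref{pair}. It is then at most
$$
2\pi(1+Ct^2)\int_0^\de\psi(y,\rho)\,\rho\,d\rho .
$$
Since $\HH^k\res\Sigma\leq|\Gamma|$, Proposition \ref{prop:tube} follows.\qed

\end{document}
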